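# Higher elliptic genera without weak factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Libgober proved that higher elliptic genera are invariant under K-equivalence, and more generally under crepant modifications of Kawamata log terminal pairs with a finite group action. The known proofs combine a formula for a smooth blow-up with the weak factorization theorem. We give a proof that uses neither. We realize the two manifolds as fixed divisors of one circle action, and add up a finite table of residues in two ways.

## 1. Introduction

Manifolds are compact, connected and complex, except that fixed loci may be disconnected. A *modification* is a bimeromorphic holomorphic map, for instance a birational morphism of projective varieties. A *pair* $(X,D)$ is a manifold $X$ with a divisor
$$D=\sum_k(1-a_k)D_k,\qquad a_k\in\mathbb Q_{>0},$$
whose support has simple normal crossings (snc). Thus our pairs are Kawamata log terminal. An action of a finite group $G$ on $(X,D)$ is *$G$-normal* if the stabilizer of each point preserves each $D_k$ through that point.

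For a modification $\phi:Y\to X$ of manifolds, let $R_\phi$ be the divisor of its Jacobian, and put
$$\phi^\sharp D=\phi^*D-R_\phi .$$
As usual, the equation $K_Y+D_Y=\phi^*(K_X+D)$ means $D_Y=\phi^\sharp D$. Manifolds $X_1,X_2$ are *K-equivalent* if there are a manifold $Z$ and modifications $\phi_i:Z\to X_i$ with $\phi_1^*K_{X_1}\cong\phi_2^*K_{X_2}$.

For $\alpha\in H^*(B\pi_1(X),\mathbb Q)$, the *higher elliptic genus* $Ell_\alpha(X,D,G)$ is the pairing of the orbifold elliptic class with the pullback $\alpha_X\in H^*(X)$ of $\alpha$. The definition is recalled in §2. Modifications identify fundamental groups (§5), so the following statement makes sense. It is the main theorem of [BL08].

**Theorem 1** ([BL08, Theorem 1.6]).

1. *Let $(X,D)$ and $(Y,D_Y)$ be $G$-normal pairs, and let $\phi:Y\to X$ be a $G$-equivariant modification with $K_Y+D_Y=\phi^*(K_X+D)$. Then $Ell_\alpha(Y,D_Y,G)=Ell_\alpha(X,D,G)$ for all $\alpha$.*
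2. *Higher elliptic genera, higher signatures and higher $\hat A$-genera are invariant under K-equivalence, and in particular under crepant modifications.*
3. *Higher Todd genera are birational invariants.*

### Known proofs

Totaro [To] proved that the elliptic genus is invariant under classical flops. Wang [Wan] and Borisov–Libgober [BL03] proved invariance under K-equivalence. Part 3 is Rosenberg's conjecture [Ro], proved by Block and Weinberger [BW].

In [BL08], Theorem 1 is deduced from the push-forward formula for orbifold elliptic classes, and all the work lies in that formula. Its proof [BL05, Theorems 3.5 and 3.7] has two parts.

* For a blow-up with smooth centre, one lists the fixed components upstairs, computes their tangent and normal Chern classes, and pushes forward using Segre classes.
* One reduces to such blow-ups by a $G$-normal strengthening of the equivariant weak factorization theorem [AKMW, Wł03].

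Waelder [Wae1, Wae2] gave other proofs of the blow-up formula, using deformation to the normal cone, toric geometry and rigidity. The passage to general modifications still rests on weak factorization. H. Liu [Li] proved invariance of the elliptic genus under wall-crossing by a residue argument on a master space. He assumes that the normal weights are $\pm1$, and his theorem involves no boundary divisor or twisted sectors. I know of no earlier proof of parts 1 and 2 that avoids weak factorization, even for $\alpha=1$ and trivial $G$.

### What is new

We prove the push-forward formula (Theorem 2) directly, and **both parts above disappear**. We do not factor $\phi$, and we compute no Chern class of a blow-up. The fixed components that lie between $X$ and $Y$ never have to be identified. As a by-product, $G$-normality becomes unnecessary.

The ingredients have known sources. The space in §3 is Włodarczyk's birational cobordism [Wł00], constructed as in [AKMW, §2]. This is the short opening step in the proof of weak factorization. We need none of the later steps (torification, toroidal factorization, $\pi$-desingularization). Taking residues in the localization formula goes back to Kalkman [Ka]. The residue theorem on an elliptic curve is used in [BL05] and [Li]. Treating poles at torsion points through fixed loci of finite subgroups is an idea of Bott and Taubes [BT].

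### Results used

Besides the residue theorem and standard facts about blow-ups, we use the following.

**(R) Equivariant resolution.** Let a complex Lie group act on a reduced irreducible compact complex space $W$.

* **(R1)** There is an equivariant projective modification $W'\to W$, with $W'$ smooth, that is an isomorphism over the smooth locus of $W$ [BM97].
* **(R2)** If $W$ is smooth and $H$ is an invariant reduced divisor, there is an equivariant projective modification $W'\to W$, with $W'$ smooth, such that the preimage of $H$ is snc. It is an isomorphism over $W\setminus H$ and over the points where $H$ is already snc [BM12, Theorem 3.4], [BDMV, Theorem 1.4].

Equivariance follows from the functoriality of these resolutions. For functoriality and the analytic case of (R2), see the introduction of [BM12].

**(L) Localization** [AB, BV]. Let $S^1$ act holomorphically on a compact complex manifold $M$, possibly disconnected, and let $\beta\in\prod_iH^i_{S^1}(M,\mathbb C)$. Then
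$$\sum_{F\subset M^{S^1}}\int_F\frac{\beta|_F}{\operatorname{eu}_{S^1}(N_{F/M})}=\int_M\beta\in\mathbb C[[t]].$$
Here $F$ runs over the fixed components, $\operatorname{eu}$ is the Euler class, and $t$ is the equivariant parameter. We only need that the left side has no pole at $t=0$.

For non-projective manifolds we also use **Hironaka's Chow lemma** [Hi]: for every modification $Y\to X$, some projective modification of $X$ factors through $Y$.

## 2. The elliptic class

Fix $\tau$ in the upper half plane. Put $\Lambda=\mathbb Z+\mathbb Z\tau$, $\Lambda_{\mathbb Q}=\mathbb Q+\mathbb Q\tau$ and $\mathbf e(x)=e^{2\pi ix}$. Fix $z\notin\Lambda_{\mathbb Q}$. This loses nothing, since the identities to be proved are meromorphic in $z$.

The Jacobi function $\theta(x)=\theta(x,\tau)$ is entire, has simple zeros exactly at $\Lambda$, and satisfies
$$\theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-\mathbf e(-x-\tau/2)\,\theta(x).$$
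Write $u\in\Lambda_{\mathbb Q}$ as $u=\lambda(u)-\mu(u)\tau$ with $\lambda(u),\mu(u)\in\mathbb Q$. For $a\in\mathbb Q_{>0}$ set
$$f_a(x,u)=\mathbf e\bigl(a\mu(u)z\bigr)\,\frac{\theta(x+u-az)}{\theta(x+u)},\qquad b_a=\frac{f_a}{f_1}.$$
These functions depend only on $u$ modulo $\Lambda$. Directly from the definition,
$$f_a(x,u+s)=\mathbf e\bigl(a\mu(s)z\bigr)\,f_a(x+s,u)\qquad(s\in\Lambda_{\mathbb Q}).\tag{1}$$
Since $z,az\notin\Lambda_{\mathbb Q}$, the function $b_a(x,u)$ is holomorphic and nonzero at $x=0$.

Let $\gamma=(g,h)$ be commuting automorphisms of finite order of a pair $(X,D)$, and let $X^\gamma$ be their common fixed locus. On $X^\gamma$, an equivariant bundle splits into joint eigenbundles. If $g,h$ act on one of them by $\mathbf e(\lambda),\mathbf e(\mu)$, we give its Chern roots the *label* $u=\lambda-\mu\tau\in\Lambda_{\mathbb Q}/\Lambda$. We divide Chern roots by $2\pi i$, so that $\operatorname{eu}=\prod 2\pi i\,x$. For a function $\varphi(x,u)$ and an equivariant bundle $V$, write $\varphi(V)=\prod\varphi(x,u)$, the product over the labelled roots of $V$.

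Put
$$V_a=\bigoplus_{a_k=a}\mathcal O(D_k),\qquad P_a=\bigoplus_{a_k=a}\mathcal O.$$
Automorphisms of the pair act on these bundles through their action on meromorphic functions, permuting the summands as they permute the $D_k$. Define
$$\mathcal E_\gamma(X,D)=\operatorname{eu}(TX^\gamma)\,f_1(TX)\prod_a\frac{b_a(V_a)}{b_a(P_a)}\ \in H^*(X^\gamma,\mathbb C).\tag{2}$$
The roots of $TX$ with label $0$ are those of $TX^\gamma$. The Euler class therefore cancels the poles of the factors $f_1(x,0)$, and (2) is a power series in the roots.

We will use the following observation.

> $(*)$ On a component $F$ of $X^\gamma$, any $\gamma$-invariant set of divisors $D_k$ disjoint from $F$ may be omitted from (2).

Indeed, over $F$ their canonical sections identify their part of $V_a$ equivariantly with their part of $P_a$.

If the action is $G$-normal and $g,h\in G$, then each $D_k$ meeting $F$ is preserved by $g$ and $h$. It contributes $b_{a_k}(\mathcal O(D_k))/b_{a_k}(0,0)$, and its label is $0$ unless $F\subset D_k$. So (2) is exactly the $(g,h)$-term of [BL08, Definition 1.2], where $a_k$ is written $\delta_k+1$. Hence
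$$Ell_\alpha(X,D,G)=\frac1{|G|}\sum_{\gamma=(g,h),\ gh=hg}\ \int_{X^\gamma}\mathcal E_\gamma(X,D)\,\alpha_X.\tag{3}$$

**Theorem 2.** *Let a finite group $G$ act on pairs $(X,D)$ and $(Y,D_Y)$, and let $\phi:Y\to X$ be an equivariant modification with $D_Y=\phi^\sharp D$. For every commuting pair $\gamma$ in $G$ and every $\omega\in H^*(X^\gamma,\mathbb C)$,*
$$\int_{Y^\gamma}\mathcal E_\gamma(Y,D_Y)\,\phi^*\omega=\int_{X^\gamma}\mathcal E_\gamma(X,D)\,\omega.\tag{4}$$

In §§3–4 we prove this when $\phi$ is the blow-up of a nonzero $G$-invariant coherent ideal $I$, with no smoothness assumption on its zero scheme. As shown in §5, every equivariant projective modification is of this form, and the general case follows.

## 3. The cobordism

We first recall a standard estimate on discrepancies.

**Lemma 3.** *Let $\Theta$ be a $\mathbb Q$-divisor with snc support on a manifold $W$. Suppose that its coefficients are at most $1$ and that the components with coefficient $1$ are disjoint. If $\rho:W'\to W$ is a modification of manifolds, then every exceptional prime divisor $E$ has coefficient less than $1$ in $\rho^\sharp\Theta$.*

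*Proof.* Near a general point of $C=\rho(E)$, choose coordinates $x_i$ such that
$$\Theta=\sum(1-a_i)\{x_i=0\},\qquad a_i\ge0,\qquad a_1>0,\qquad x_1|_C=0.$$
This is possible. If $C$ lies in a component with coefficient less than $1$, let $x_1$ be its equation. Otherwise at most one component passes through the point, and it contains $C$. As $\operatorname{codim}C\ge2$, we can take another coordinate $x_1$ vanishing on $C$, with $a_1=1$.

The pullback of $\eta=\bigwedge dx_i/x_i$ has at most a simple pole along $E$. Therefore
$$1-\operatorname{coeff}_E\rho^\sharp\Theta=1+\operatorname{ord}_E\rho^*\eta+\sum a_i\operatorname{ord}_E\rho^*x_i\ \ge\ a_1>0.\qquad\square$$

**Proposition 4.** *There are a pair $(B,\Delta)$ with an action of $G\times\mathbb C^*$ and an equivariant map $p:B\to X$, where $\mathbb C^*$ acts trivially on $X$, with the following properties.*

1. *$B$ contains invariant Zariski open sets $U_+$ and $U_-$ that are total spaces of $G$-line bundles over $Y$ and $X$. The group $\mathbb C^*$ scales their fibres with weights $+1$ and $-1$. The zero sections $S_+=Y$ and $S_-=X$ are disjoint, and $p$ restricts to $\phi$ and to the identity on them. The restrictions of $\Delta$ to $U_+$ and $U_-$ are the pullbacks of $D_Y$ and $D$.*
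2. *At every $\mathbb C^*$-fixed point outside $S_+\cup S_-$, the weight of $K_B+\Delta$ is zero.*

*Proof.* Let $W=X\times\mathbb P^1$, with $\mathbb C^*$ scaling the coordinate $v$ of $\mathbb P^1$. Put
$$\Theta=D\times\mathbb P^1+X\times\{0\}+X\times\{\infty\}.$$
Let $B_0\to W$ be the blow-up of the ideal $(I,v)$, whose zero set lies in $X\times\{0\}$. It contains $U_-=X\times(\mathbb P^1\setminus\{0\})$, with zero section $S_-=X\times\{\infty\}$.

Let $\sigma_1,\dots,\sigma_r$ be nonzero local generators of $I$. Then $Y$ is the closure of the graph of $[\sigma_1:\dots:\sigma_r]$. Over $v\neq\infty$, the space $B_0$ is the closure of the graph of $[\sigma_1:\dots:\sigma_r:v]$. If $Y_i$ is the $i$-th standard chart of $Y$, then the $i$-th chart of $B_0$ is $Y_i\times\mathbb C$, with fibre coordinate $w=v/\sigma_i$. These charts glue to the total space $U_+$ of a line bundle over $Y$. Intrinsically, $U_+$ is the locus where $v\ne\infty$ and $I$ generates the pullback of $(I,v)$, so it is invariant and Zariski open.

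On $Y_i\times\mathbb C$ the map to $W$ is $(\phi,\sigma_iw)$, and its Jacobian divisor is $R_\phi+\operatorname{div}\sigma_i$. Thus the $\sharp$-pullback of $\Theta$ to this chart is
$$\bigl(\phi^*D+\operatorname{div}\sigma_i+\operatorname{div}w\bigr)-\bigl(R_\phi+\operatorname{div}\sigma_i\bigr)=D_Y+S_+,$$
where divisors on $Y_i$ are pulled back to the chart. On $U_-$ it is $D+S_-$.

So $U_+\cup U_-$ is smooth, and the $\sharp$-pullback of $\Theta$ has snc support there. Apply (R1) to $B_0$, and then (R2) to the support of the $\sharp$-pullback of $\Theta$. Neither step changes $U_+\cup U_-$. We obtain an equivariant modification $\rho:B\to W$ with $B$ smooth and $\rho^\sharp\Theta$ of snc support. Put
$$\Delta=\rho^\sharp\Theta-S_+-S_-,\qquad p=\mathrm{pr}_X\circ\rho.$$
The divisors $S_\pm$ are the strict transforms of the two components of $\Theta$ with coefficient $1$. By Lemma 3, all coefficients of $\Delta$ are less than $1$. Hence $(B,\Delta)$ is a pair, and property 1 holds.

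The Jacobian of $\rho$ is an invariant section of $K_B\otimes\rho^*K_W^{-1}$. The invariant form $dv/v$ trivializes $K_{\mathbb P^1}+\{0\}+\{\infty\}$. Therefore
$$K_B+\Delta+S_++S_-=\rho^*(K_W+\Theta)=p^*(K_X+D)$$
as $\mathbb C^*$-linearized $\mathbb Q$-line bundles. The right side has weight zero at every fixed point. So does $\mathcal O(S_++S_-)$ at fixed points outside $S_+\cup S_-$. This proves property 2. $\square$

## 4. Counting residues in two ways

Fix $\gamma=(g,h)$ and $\omega$ as in Theorem 2. From now on $V_a$ and $P_a$ denote the bundles of $(B,\Delta)$. Let $F$ run over the components of $B^\gamma\cap B^{S^1}$. Since $S_\pm$ are components of $B^{S^1}=B^{\mathbb C^*}$, each $F$ is either a component of $S_\pm^\gamma$ or is disjoint from $S_+\cup S_-$. In the second case we call $F$ *interior*.

On $F$, each Chern root $x$ has a label $u$ and an $S^1$-weight $m\in\mathbb Z$. We normalize $t$ so that the equivariant root is $x+mt$. The weights of $P_a$ are zero. For $s\in\Lambda_{\mathbb Q}/\Lambda$ define
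$$\Phi_F(t,s)=\int_F p^*\omega\ \operatorname{eu}(TF)\prod_{TB}f_1(x+mt,\,u+ms)\ \prod_a\frac{\prod_{V_a}b_a(x+mt,\,u+ms)}{b_a(P_a)} .$$
As before, $\operatorname{eu}(TF)$ cancels the poles coming from the roots of $TB$ with $u=0$ and $m=0$. The other factors are expanded in the nilpotent variables $x$. So $\Phi_F(t,s)$ is a meromorphic function of $t\in\mathbb C$. Our table of residues is
$$r(F,s)=\operatorname{Res}_{t=0}\Phi_F(t,s).$$

**Step 1: the table is finite.** If a component $\Delta_k$ does not contain $F$, then $\mathcal O(\Delta_k)|_F$ has weight zero, because its canonical section is invariant and not identically zero on $F$. The remaining bundles $\mathcal O(\Delta_k)|_F$ are normal bundles of transversal hypersurfaces containing $F$. Their direct sum is an equivariant quotient of $TB|_F$.

Hence the roots of $\bigoplus_aV_a$ with $m\ne0$ form a subcollection of the roots of $TB$. Since $f_1b_a=f_a$, the variables $t$ and $s$ enter the integrand only through the product
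$$\prod_{TB,\ m\neq0}f_{a(x)}(x+mt,\,u+ms).\tag{5}$$
Here $a(x)=a$ for a root coming from $V_a$, and $a(x)=1$ for the other roots.

A pole can thus occur only where $u+m(t+s)\in\Lambda$ for some root with $m\ne0$. In particular, only finitely many $r(F,s)$ are nonzero, and all poles of $\Phi_F(t,0)$ lie in $\Lambda_{\mathbb Q}$.

**Step 2: if $F$ is interior, then $\sum_s r(F,s)=0$.** The weight of $-(K_B+\Delta)$ on $F$ is
$$\kappa=\sum_{TB}m+\sum_a(a-1)\sum_{V_a}m=\sum_{TB,\ m\ne0}a(x)\,m.$$
By (1) and (5), for every $s\in\Lambda_{\mathbb Q}$,
$$\Phi_F(t,s)=\mathbf e\bigl(\kappa\mu(s)z\bigr)\,\Phi_F(t+s,0).$$
By Proposition 4, $\kappa=0$. Taking $s\in\Lambda$ shows that $\Phi_F(t,0)$ is an elliptic function. For general $s$, we see that $r(F,s)$ is its residue at $t=s$. The residues of an elliptic function on $\mathbb C/\Lambda$ sum to zero.

**Step 3: the two ends.** Let $F$ be a component of $S_\pm^\gamma$. The normal bundle of $S_\pm$ has a root $\nu$, a label $u_0$ and weight $\pm1$. All other roots have weight zero. By Proposition 4, the components of $\Delta$ that meet $S_\pm$ correspond bijectively to the components of $\Delta|_{S_\pm}$. The others may be omitted by $(*)$. Thus
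$$\Phi_F(t,s)=\int_F p^*\omega\ \mathcal E_\gamma(S_\pm,\Delta|_{S_\pm})\ f_1(\nu\pm t,\,u_0\pm s).$$
The last factor is regular at $t=0$ except for the single class $s=\mp u_0$. For that class it equals
$$\sum_j\frac{\nu^j}{j!}\,(\partial_x^jf_1)(\pm t,0).$$
A derivative has no residue, so only $j=0$ contributes. Its residue is $\pm c$, where $c=\theta(-z)/\theta'(0)\ne0$. Hence
$$\sum_s r(F,s)=\pm c\int_F p^*\omega\ \mathcal E_\gamma(S_\pm,\Delta|_{S_\pm}).$$

**Step 4: for every $s$, $\sum_F r(F,s)=0$.** Consider the commuting elements of finite order
$$\gamma_s=\bigl(g\cdot\mathbf e(\lambda(s)),\ h\cdot\mathbf e(\mu(s))\bigr)$$
of $G\times S^1$, and put $M=B^{\gamma_s}$. The circle acts on $M$, and $p$ is an invariant map from $M$ to $X^\gamma$. Moreover
$$M^{S^1}=B^\gamma\cap B^{S^1}=\bigsqcup F,$$
independently of $s$.

Formula (2) expresses $\mathcal E_{\gamma_s}(B,\Delta)$ as a power series in Chern classes of $S^1$-equivariant bundles on $M$. Using equivariant Chern classes and multiplying by $p^*\omega$, we get an equivariant class $\beta$ on $M$.

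On $F$, a root $x$ with $\gamma$-label $u$ and weight $m$ has $\gamma_s$-label $u+ms$, and its equivariant version is $x+mt$. Also
$$\operatorname{eu}_{S^1}(TM)|_F=\operatorname{eu}(TF)\,\operatorname{eu}_{S^1}(N_{F/M}).$$
So the contribution of $F$ to the localization formula (L) for $\beta$ is the Laurent expansion of $\Phi_F(t,s)$ at $t=0$. The sum of these contributions has no pole, so $\sum_Fr(F,s)=0$.

**Conclusion.** Sum the table, first by Step 4 and then by Steps 2 and 3:
$$0=\sum_{F,s}r(F,s)=c\left(\int_{Y^\gamma}\mathcal E_\gamma(Y,D_Y)\,\phi^*\omega-\int_{X^\gamma}\mathcal E_\gamma(X,D)\,\omega\right).$$
This proves (4) for the blow-up of an invariant ideal.

## 5. Proofs of the theorems

*Proof of Theorem 2.* A projective modification $\psi:X'\to X$ is the blow-up of a nonzero coherent ideal $J$. For projective varieties this is [Ha, II.7.17]. In general, take a $\psi$-very ample line bundle $L$. The sheaf $\psi_*L$ is torsion-free of rank one, and its double dual is invertible because $X$ is smooth. So $\psi_*L=J\otimes(\psi_*L)^{**}$ for an ideal $J$, and $X'\subset\mathbb P(J)$ is its blow-up.

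Suppose that $\phi$ is projective, as is automatic for projective varieties, and write $Y=\mathrm{Bl}_JX$. By equivariance, every $g^*J$ becomes invertible on $Y$. Hence $Y$ is also the blow-up of the invariant ideal $I=\prod_{g\in G}g^*J$, and §4 applies.

For arbitrary $\phi$, the Chow lemma gives an ideal $J$ such that $\mathrm{Bl}_JX\to X$ factors through $Y$. The blow-up of $\prod_gg^*J$ then maps equivariantly to $Y$. Apply (R1) and (R2) to it. This gives a $G$-manifold $Z$ on which the $\sharp$-pullback $D_Z$ of $D$ has snc support. By Lemma 3, $(Z,D_Z)$ is a pair, and by the chain rule $D_Z$ is also the $\sharp$-pullback of $D_Y$. The map $Z\to X$ is projective, hence so is $Z\to Y$. Applying the projective case to these two maps gives (4). $\square$

*Proof of Theorem 1.* A modification $\phi:Y\to X$ of manifolds is an isomorphism over an open set $X^\circ$ whose complement is analytic of codimension at least $2$. In
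$$\pi_1(X^\circ)\to\pi_1(Y)\to\pi_1(X),$$
the first map is onto and the composite is an isomorphism. So $\phi$ identifies the fundamental groups, and $\alpha_Y=\phi^*\alpha_X$.

**Part 1.** Take $\omega=\alpha_X|_{X^\gamma}$ in Theorem 2 and use (3).

**Part 3.** Let $X_1,X_2$ be birational (or bimeromorphic), of dimension $n$. By (R), there are a manifold $Z$ and modifications $\phi_i:Z\to X_i$ such that $R_{\phi_1}+R_{\phi_2}$ has snc support. For trivial $G$, Theorem 2 gives
$$\int_{X_i}\mathcal E(X_i,0)\,\omega=\int_Z\mathcal E(Z,-R_{\phi_i})\,\phi_i^*\omega\qquad\bigl(\omega\in H^*(X_i)\bigr).\tag{6}$$

Put $y=\mathbf e(z)$. For a pair $(Z,\sum(1-a_k)D_k)$, let $\xi_j$ be the ordinary Chern roots of $TZ$ and let $d_k=c_1(\mathcal O(D_k))$. As $\tau\to i\infty$, we have $\mathbf e(-\tau/8)\theta(x)\to2\sin\pi x$. So $y^{n/2}\mathcal E$ tends to
$$\prod_j\xi_j\frac{1-ye^{-\xi_j}}{1-e^{-\xi_j}}\ \prod_k\frac{(1-y^{a_k}e^{-d_k})(1-y)}{(1-ye^{-d_k})(1-y^{a_k})}.\tag{7}$$
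As $y\to0$ this tends to $\operatorname{Td}(Z)$, whatever the divisor is. Hence (6) gives
$$\int_{X_i}\operatorname{Td}(X_i)\,\omega=\int_Z\operatorname{Td}(Z)\,\phi_i^*\omega.\tag{8}$$
For $\omega=\alpha_{X_i}$, the right side is independent of $i$.

**Part 2.** Now we may assume in addition that $\phi_1^*K_{X_1}\cong\phi_2^*K_{X_2}$. Then $R_{\phi_2}-R_{\phi_1}$ is the divisor of a meromorphic function. Viewed on $X_1$, this function is holomorphic outside a set of codimension at least $2$. It is therefore constant, and $R_{\phi_1}=R_{\phi_2}$. So (6) gives $Ell_\alpha(X_1)=Ell_\alpha(X_2)$.

With no divisor and $y=-1$, the class (7) is $\prod_j\xi_j\coth(\xi_j/2)$. Its part of degree $2l$ is $2^{n-l}$ times that of the $L$-class. This gives the equality of higher signatures.

Finally, $\hat A=e^{-c_1/2}\operatorname{Td}$ and $\phi_1^*c_1(X_1)=\phi_2^*c_1(X_2)$. Taking $\omega=e^{-c_1(X_i)/2}\alpha_{X_i}$ in (8) gives the equality of higher $\hat A$-genera. $\square$
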